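\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{A short construction of the split-projective model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{BEISPIEL}[SATZ]{Example}
\newtheorem{BEM}[SATZ]{Remark}

\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.0em}
  {\thmnumber{#2}#1. \thmnote{\normalfont\textsc{(#3)} }}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SET}{\mathcal{SET}}
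\newcommand{\op}{\mathrm{op}}
\newcommand{\ps}{\mathrm{proj},\mathrm{split}}
\newcommand{\sS}{\cS^{\Delta^{\op}}}

\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Tfib}{Tfib}
\DeclareMathOperator{\Tcof}{Tcof}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\maketitle

\section*{Abstract}
H\"ormann constructed a right proper simplicial model category structure on the simplicial objects in any extensive category with finite limits whose objects are coproducts of $\N$-small ones, and on diagrams of such simplicial objects. We give a short proof of this theorem. Quillen's path object argument is applied to one cell at a time, and then a finite iterate of Kan's functor $\Ex$ can stand in for $\Ex^\infty$. The proof involves only finite limits and coproducts, and shows that the hypothesis of extensivity can be dropped.

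\tableofcontents

\section{Introduction}

A classical theorem of Quillen \cite[II, \S 4, Theorem 4]{Qui67} provides a model category structure on the simplicial objects in a category $\cS$ with small projective generators $P$. Its fibrations and weak equivalences are detected by the functors $\Hom(P,-)$. Christensen and Hovey \cite[Theorem 6.3]{CH02} and Corob Cook \cite[Theorem 4.19]{Cor17} extended it to more general classes of projectives in complete and cocomplete categories. These proofs use the fibrant replacement $\Ex^\infty X = \colim_m \Ex^m X$, or a transfinite version of it. If $\cS$ has only finite limits and coproducts, this colimit is not available. H\"ormann showed that the model category structure exists nevertheless if $\cS$ is extensive and its objects are coproducts of $\N$-small ones \cite[Theorem 6.1]{Hor21}. It is called the split-projective structure. In this article we reprove his theorem, including the statement on diagram categories, without assuming extensivity (Theorem~\ref{THMSPLIT}).

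The proof in \cite{Hor21} constructs the two factorizations separately and first settles the case of connected generators. It then transfers the result from the free coproduct completion $\cS^\amalg$ to $\cS$. For this it needs that $\amalg: \cS^\amalg \to \cS$ preserves finite limits, fibrations, trivial cofibrations and weak equivalences. Diagrams require a further theorem. Independently, Gambino, Henry, Sattler and Szumi{\l}o \cite{GHSS22} constructed a model category structure with the same fibrations and trivial fibrations for every countably lextensive category. Their longer proof goes through dependent products along cofibrations, the Frobenius property and the equivalence extension property. It needs no smallness hypothesis, and we do not recover that generality.

Our observation is that Quillen's own argument can do without the missing colimit. Suppose that $Y$ arises from $X$ by attaching a single cell $\Lambda_{n,k} \otimes E \to \Delta_n \otimes E$. The retraction and the homotopy which his argument asks for can be found for $\Lambda_{n,k} \to \Delta_n$ in simplicial sets. There they live in a finite stage $\Ex^m$, and $\Ex^m$ makes sense in any category with finite limits. They therefore carry over to $X \to Y$, whatever $E$ is (Lemma~\ref{LEMMACELL}). It remains to run the small object argument with one cell in each step, which gives both factorizations at once (Proposition~\ref{PROPFACT}). The rest is formal. No auxiliary category or model category structure is needed, and diagrams are a special case.

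Apart from elementary facts on lifting properties, we quote only the standard model category structure on simplicial sets and Kan's theorem on $\Ex$, both stated in \ref{PARSSET}. No result of \cite{Hor21} or \cite{GHSS22} is used, and neither is Quillen's theorem on simplicial objects.

\section{Simplicial objects}

Throughout, $\cS$ is a locally small category with finite limits and small coproducts.

\begin{PAR}[Conventions]
We write $f \,\Box\, g$ if $f$ has the left lifting property with respect to $g$, and ${}^\Box\mathcal{M}$ for the class of all $f$ with $f \,\Box\, g$ for every $g \in \mathcal{M}$. The term {\bf model category} is used as in \cite{Hor21}, where general finite colimits are not required. Thus $\cW$ is closed under retracts and satisfies 2-out-of-3, and $(\Cof, \Fib \cap \cW)$ and $(\Cof \cap \cW, \Fib)$ are weak factorization systems. A {\bf simplicial} model category is in addition enriched and tensored over simplicial sets, cotensored over finite ones, and satisfies Quillen's axiom SM7.
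\end{PAR}

\begin{PAR}[Simplicial sets]\label{PARSSET}
We use the following two classical results.
\begin{enumerate}
\item Simplicial sets form a right proper simplicial model category. The cofibrations are the monomorphisms. The fibrations, resp.\@ trivial fibrations, are the maps with the right lifting property with respect to the horn inclusions $\Lambda_{n,k} \to \Delta_n$, resp.\@ the boundary inclusions $\partial\Delta_n \to \Delta_n$. See \cite[II, \S 3]{Qui67} and \cite[Chapters I and II]{GJ99}.
\item Let $\sd \Delta_n$ be the barycentric subdivision of $\Delta_n$, a finite simplicial set, and put $(\Ex K)_n := \Hom(\sd \Delta_n, K)$. There is a natural injective weak equivalence $e: K \to \Ex K$, and the union $\Ex^\infty K$ of the sequence $K \to \Ex K \to \Ex^2 K \to \cdots$ is a Kan complex. See \cite{Kan57} and \cite[III.4]{GJ99}.
\end{enumerate}
The compositions $K \to \Ex^m K$ for $m \le \infty$ will also be called $e$.
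\end{PAR}

\begin{PAR}[Finite limits]\label{PARLIMITS}
For $X \in \sS$ and $T \in \cS$ let $X(T)$ be the simplicial set $n \mapsto \Hom(T, X_n)$. The functor $X \mapsto X(T)$ preserves finite limits. A finite simplicial set $K$ is a finite colimit of simplices $\Delta_n$. The corresponding finite limit of the $X_n$ is an object $\{K,X\}$ of $\cS$ with
\[ \Hom(T, \{K,X\}) = \Hom(K, X(T)). \]
Define simplicial objects by $(X^K)_n := \{K \times \Delta_n, X\}$ and $(\Ex X)_n := \{\sd \Delta_n, X\}$. Then, naturally in $X$ and $T$,
\[ X^K(T) = X(T)^K \qquad \text{and} \qquad (\Ex X)(T) = \Ex(X(T)). \]
By Yoneda's Lemma the maps $e$ of \ref{PARSSET} come from natural morphisms $e: X \to \Ex^m X$ in $\sS$, for every \emph{finite} $m$. This internal $\Ex$ goes back to \cite[II, \S 4]{Qui67}; see also \cite[\S 2]{Low14}.
\end{PAR}

\begin{PAR}[Tensors]\label{PARTENSOR}
The category $\sS$ has its usual simplicial structure \cite[II, \S 1]{Qui67}, given by $(K \otimes A)_n := \coprod_{K_n} A_n$ and $\Map(A,X)_n := \Hom(\Delta_n \otimes A, X)$. We have
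\[ \Hom(K, \Map(A,X)) = \Hom(K \otimes A, X) = \Hom(A, X^K), \]
where $K$ is finite in the last term. An object $E \in \cS$ is regarded as a constant simplicial object. Then $\Hom(K \otimes E, X) = \Hom(K, X(E))$.
\end{PAR}

\section{Attaching a cell}

\begin{PAR}\label{PARCELL}
Let $j: K \to L$ be an inclusion of finite simplicial sets, $E \in \cS$, $X \in \sS$, and let $a: K \to X(E)$ be a map. The push-out
\[ \xymatrix{ K \otimes E \ar[r]^-a \ar[d]_{j \otimes E} & X \ar[d]^c \\ L \otimes E \ar[r]_-b & Y } \]
exists, because it exists in each degree: $Y_n = X_n \amalg \coprod_{L_n \setminus K_n} E$. We say that $c$ {\bf attaches the cell} $j \otimes E$. A morphism $Y \to Z$ is the same as a pair
\begin{equation}\label{EQPAIR}
(\, g: X \to Z, \quad v: L \to Z(E) \,) \qquad \text{with} \qquad v \, j = g(E) \, a.
\end{equation}
The identity of $Y$ is the pair $(c,b)$.
\end{PAR}

The following lemma is the main step. Its proof is the path object argument of \cite[II, \S 4]{Qui67}, stopped at a finite stage.

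\begin{LEMMA}\label{LEMMACELL}
If $j$ is a horn inclusion, then $c(T): X(T) \to Y(T)$ is a trivial cofibration of simplicial sets for every $T \in \cS$.
\end{LEMMA}

\begin{proof}
We begin in simplicial sets. As $\Ex^\infty K$ is a Kan complex, there is $\rho: L \to \Ex^\infty K$ with $\rho j = e$. The two maps $e$ and $\Ex^\infty(j)\rho$ from $L$ to the Kan complex $\Ex^\infty L$ agree on $K$. Since $K \times \Delta_1 \cup L \times \partial\Delta_1 \to L \times \Delta_1$ is a trivial cofibration, there is a homotopy $h$ from the first map to the second which is constant on $K$. The simplicial sets $L$ and $L \times \Delta_1$ are finite, so for some finite $m$ these are maps
\[ \rho: L \to \Ex^m K \qquad \text{and} \qquad h: L \to (\Ex^m L)^{\Delta_1}. \]

Now push them forward along $a: K \to X(E)$ and $b: L \to Y(E)$. That is, use \eqref{EQPAIR} to define
\begin{align*}
r &:= \bigl(\, e, \ \Ex^m(a) \, \rho \,\bigr) &&: Y \to \Ex^m X, \\
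H &:= \bigl(\, \text{constant homotopy at } ec, \ \Ex^m(b)^{\Delta_1} \, h \,\bigr) &&: Y \to (\Ex^m Y)^{\Delta_1}.
\end{align*}
The condition in \eqref{EQPAIR} holds for $r$ because $\Ex^m(a) \rho j = \Ex^m(a) e = e a$. It holds for $H$ because the second entry restricts on $K$ to the constant homotopy at $\Ex^m(b) e j = e b j = e \, c(E) a$. Using $bj = c(E) a$ and the naturality of $e$, we find that the two ends of $H$ are
\[ (ec, \ eb) = e \qquad \text{and} \qquad (ec, \ \Ex^m(bj)\rho) = \Ex^m(c) \, r. \]

Finally, evaluate at $T$:
\[ \xymatrix{ X(T) \ar[r]^-{c(T)} & Y(T) \ar[r]^-{r(T)} & \Ex^m X(T) \ar[rr]^-{\Ex^m c(T)} && \Ex^m Y(T). } \]
The composition of the first two maps is $e$, and that of the last two is homotopic to $e$ by $H(T)$. Hence $r(T)$ has a right and a left inverse in the homotopy category. It is therefore a weak equivalence, and so is $c(T)$. Moreover $c(T)$ is injective because $e$ is.
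\end{proof}

\begin{BEM}
For small $\cS$, the fact that $c(T)$ is a weak equivalence can also be deduced from Quillen's theorem for presheaves on $\cS$ which take finite coproducts to products (cf.\@ \cite[\S 3]{Voe10}). The Yoneda embedding into that category preserves the push-out in \ref{PARCELL}.
\end{BEM}

\section{Model category structures}

\begin{DEF}
An object $P \in \cS$ is {\bf $\N$-small} if $\Hom(P,-)$ preserves the colimit of every sequence of coproduct injections
$A_0 \to A_0 \amalg A_1 \to A_0 \amalg A_1 \amalg A_2 \to \cdots$.
\end{DEF}
This colimit exists and equals $\coprod_m A_m$. Nothing is required for other sequences.

\begin{PAR}\label{PARHYP}
Fix a class $\cP$ of objects of $\cS$. Let $\cR$ be the class of morphisms $g$ of $\cS$ such that $\Hom(P,g)$ is surjective for all $P \in \cP$. An object $E$ is {\bf projective} if $\Hom(E,g)$ is surjective for all $g \in \cR$. In this section we assume:
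\begin{enumerate}
\item[(P1)] The objects of $\cP$ are $\N$-small.
\item[(P2)] Every $M \in \cS$ has a {\bf cover}, i.e.\@ a morphism $E \to M$ in $\cR$ with $E$ projective.
\end{enumerate}
Let $\cW_\cS$, $\Fib_\cS$ and $\Tfib_\cS$ be the classes of morphisms $f$ in $\sS$ such that, for all $P \in \cP$, the map $f(P)$ is a weak equivalence, a fibration and a trivial fibration, respectively. Put
\[ \Cof_\cS := {}^\Box \Tfib_\cS \qquad \text{and} \qquad \Tcof_\cS := {}^\Box \Fib_\cS. \]
\end{PAR}

\begin{PAR}[Lifting problems]\label{PARLIFT}
For an inclusion $j: K \to L$ of finite simplicial sets and a morphism $f: X \to Y$ in $\sS$, consider the morphism
\[ \langle j,f \rangle: \{L,X\} \to M(j,f) := \{K,X\} \times_{\{K,Y\}} \{L,Y\} \]
in $\cS$. A morphism $T \to M(j,f)$ is a commutative square from $j$ to $f(T)$, or equivalently from $j \otimes T$ to $f$. It factors through $\langle j,f \rangle$ precisely if the square has a diagonal. Therefore
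\begin{equation}\label{EQLIFT}
\begin{aligned}
j \,\Box\, f(P) \text{ for all } P \in \cP \quad &\Leftrightarrow \quad \langle j,f \rangle \in \cR \\
&\Leftrightarrow \quad (j \otimes E) \,\Box\, f \text{ for all projective } E.
\end{aligned}
\end{equation}
If $\cR$ is part of a weak factorization system $(\cL, \cR)$, our classes are those of \cite[4.4 and 5.1]{Hor21}. Indeed, the (trivial) fibrations are defined there by the right lifting property with respect to the push-out products of horn (boundary) inclusions $j$ with morphisms in $\cL$. By adjunction this means $\langle j,f \rangle \in \cR$. The other three classes are defined there as they are here.
\end{PAR}

The next proof is a small object argument. Covering the object of lifting problems is a known device; see \cite[II, \S 4]{Qui67}, \cite{Cho06}, \cite{Cor17} and \cite[4.10]{Hor21}. We treat only one inclusion $j$ in each step, so that Lemma~\ref{LEMMACELL} applies.

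\begin{PROP}\label{PROPFACT}
Every morphism $f: X \to Y$ in $\sS$ has a factorization $f = pc$
\begin{enumerate}
\item with $c \in \Cof_\cS$ and $p \in \Tfib_\cS$, and also one
\item with $c \in \Tcof_\cS \cap \cW_\cS$ and $p \in \Fib_\cS$.
\end{enumerate}
\end{PROP}

\begin{proof}
Let $j_0, j_1, \dots$ be a list of the boundary inclusions in case 1, and of the horn inclusions in case 2, in which each of them occurs infinitely often. Start with $X^{(0)} := X$ and $p_0 := f$. Given $p_m: X^{(m)} \to Y$, choose a cover $E_m \to M(j_m, p_m)$. This is a commutative square from $j_m \otimes E_m$ to $p_m$. Attaching the cell $j_m \otimes E_m$ along its top arrow factors $p_m$ as
\[ \xymatrix{ X^{(m)} \ar[r] & X^{(m+1)} \ar[r]^-{p_{m+1}} & Y. } \]
In each degree the $X^{(m)}$ form a sequence of coproduct injections. So $Z := \colim_m X^{(m)}$ exists, $f$ factors as $c: X \to Z$ followed by $p: Z \to Y$, and (P1) gives
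\[ Z(P) = \colim_m X^{(m)}(P) \qquad \text{for } P \in \cP. \]

The morphism $c$ is a sequential composition of push-outs of the $j_m \otimes E_m$. By \eqref{EQLIFT} it lies in $\Cof_\cS$ in case 1 and in $\Tcof_\cS$ in case 2. In case 2 each $c(P)$ is a sequential composition of trivial cofibrations by Lemma~\ref{LEMMACELL}, hence $c \in \cW_\cS$.

For $p$, consider a commutative square from an inclusion $j: K \to L$ in the list to $p(P)$, where $P \in \cP$. Since $K$ is finite, $K \to Z(P)$ factors through some $X^{(m)}(P)$. Enlarging $m$, we may assume that $j_m = j$. We obtain a morphism $P \to M(j_m,p_m)$, which lifts to $t: P \to E_m$. The cell attached in this step provides the required diagonal
\[ \xymatrix{ L \ar[r]^-b & X^{(m+1)}(E_m) \ar[r]^-{t^*} & X^{(m+1)}(P) \ar[r] & Z(P). } \]
So $p \in \Tfib_\cS$ in case 1 and $p \in \Fib_\cS$ in case 2.
\end{proof}

\begin{SATZ}\label{THMMAIN}
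Let $\cS$ have finite limits and coproducts, and let $\cP$ satisfy (P1) and (P2). Then $(\Cof_\cS, \Fib_\cS, \cW_\cS)$ is a right proper simplicial model category structure on $\sS$.

For every small category $I$ there is likewise a right proper simplicial model category structure on $(\cS^I)^{\Delta^{\op}} = (\sS)^I$ whose fibrations and weak equivalences are the point-wise ones. It is the structure of \ref{PARHYP} for a class of objects of $\cS^I$ whose associated class $\cR^p$ consists of the morphisms point-wise in $\cR$.
\end{SATZ}

\begin{proof}
Evaluation at the objects of $\cP$ shows that $\cW_\cS$ satisfies 2-out-of-3 and is stable under pull-back along fibrations, that $\cW_\cS$ and $\Fib_\cS$ are closed under retracts, and that $\Tfib_\cS = \Fib_\cS \cap \cW_\cS$. In particular $\Tcof_\cS \subset \Cof_\cS$. By Proposition~\ref{PROPFACT} the pairs $(\Cof_\cS, \Tfib_\cS)$ and $(\Tcof_\cS, \Fib_\cS)$ are weak factorization systems.

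To see that $\Tcof_\cS = \Cof_\cS \cap \cW_\cS$, factor a morphism $f = pc$ as in Proposition~\ref{PROPFACT}, 2. If $f \in \Tcof_\cS$, then $f \,\Box\, p$. If $f \in \Cof_\cS \cap \cW_\cS$, then $p \in \Tfib_\cS$ by 2-out-of-3, and again $f \,\Box\, p$. In both cases $f$ is a retract of $c$, and so it lies in $\Tcof_\cS \cap \cW_\cS$. We thus have a right proper model category.

For SM7, let $c: A \to B$ be a cofibration, $p: X \to Y$ a fibration, and $j: K \to L$ an inclusion of finite simplicial sets. Consider
\[ q: X^L \to X^K \times_{Y^K} Y^L, \qquad u: \Map(B,X) \to \Map(A,X) \times_{\Map(A,Y)} \Map(B,Y). \]
Evaluation at $\cP$ shows that $q$ is a fibration, which is trivial if $j$ or $p$ is a weak equivalence. By \ref{PARTENSOR} we have $j \,\Box\, u$ if and only if $c \,\Box\, q$. Taking horn inclusions for $j$, we see that $u$ is a fibration. Taking boundary inclusions, we see that it is trivial if $c$ or $p$ is a weak equivalence.

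The category $\cS^I$ has point-wise finite limits and coproducts. Evaluation at $i \in I$ has the left adjoint $i_! E = \coprod_{\Hom(i,-)} E$. Consider the class $\{ i_! P \mid i \in I, P \in \cP \}$. By adjunction its objects are $\N$-small, and the classes $\cR^p$, $\Fib_{\cS^I}$ and $\cW_{\cS^I}$ which it defines are the point-wise ones. For $M \in \cS^I$ choose covers $E_i \to M(i)$. Then $\coprod_i i_! E_i$ is projective. Its morphism to $M$ lies in $\cR^p$, because $E_i \to M(i)$ factors through the component at $i$. So (P1) and (P2) hold, and the first part applies to $\cS^I$.
\end{proof}

\begin{BEM}
Push-outs along cofibrations exist in $\sS$. By Proposition~\ref{PROPFACT}, a cofibration $A \to B$ is a retract under $A$ of a degree-wise coproduct injection $A \to Z$. For any $A \to X$ the push-out $X \amalg_A Z$ exists. The induced idempotent on it splits, since equalizers exist, and this yields $X \amalg_A B$.
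\end{BEM}

Theorem~\ref{THMMAIN} also contains \cite[Theorem 5.4, 1.]{Hor21}, without the hypothesis that $\N$-filtered colimits exist. In that situation one obtains (P2) by factoring $\emptyset \to M$ in the given weak factorization system.

\section{The split-projective model category}

Let $\cR_{\ps}$ be the class of split epimorphisms in $\cS$ and $\cL_{\ps} := {}^\Box \cR_{\ps}$. An (infinitary) extensive category has coproducts by definition. The following is therefore \cite[Theorem 6.1]{Hor21} with extensivity weakened to the existence of coproducts.

\begin{SATZ}\label{THMSPLIT}
Suppose that $\cS$ has finite limits and coproducts, and that each of its objects is a coproduct of members of a class $\cP$ of $\N$-small objects. Then the cofibrations and fibrations associated with $(\cL_{\ps}, \cR_{\ps})$ and the weak equivalences detected by $\cP$ make $\sS$ a right proper simplicial model category.

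For every small category $I$, the point-wise split epimorphisms give rise in the same way to a right proper simplicial model category $(\cS^I)^{\Delta^{\op}}$, in which fibrations and weak equivalences are the point-wise ones.
\end{SATZ}

\begin{proof}
Split epimorphisms lie in the class $\cR$ of \ref{PARHYP}. Conversely, let $g: N \to M$ be in $\cR$ and write $M = \coprod_\alpha P_\alpha$ with $P_\alpha \in \cP$. Lifts of the injections $P_\alpha \to M$ assemble to a section of $g$. Thus $\cR = \cR_{\ps}$. Every object is then projective and is its own cover. Now apply Theorem~\ref{THMMAIN}; the classes were identified in \ref{PARLIFT}.
\end{proof}

\begin{BEISPIEL}
Let $\cC$ be a possibly large category with finite limits. Its free coproduct completion $\cC^\amalg$, the category of set-indexed families of objects of $\cC$, has coproducts and finite limits. (Form the limit of the index sets, and over each of its elements the limit in $\cC$.) For $P \in \cC$ the functor $\Hom(P,-)$ on $\cC^\amalg$ preserves coproducts, so $P$ is $\N$-small. Hence Theorem~\ref{THMSPLIT} applies to $\cS = \cC^\amalg$ and $\cP = \cC$.
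\end{BEISPIEL}

For completeness we add the comparison with simplicial presheaves. The argument is that of \cite[Proposition 6.6]{Hor21}, with the resolution taken directly from Proposition~\ref{PROPFACT}.

\begin{PROP}
Let $\cC$ be a small category with finite limits. Then $(RX)(P) := X(P)$ defines a functor
\[ R: (\cC^\amalg)^{\Delta^{\op}} \to \SET^{\cC^{\op} \times \Delta^{\op}} \]
which preserves and reflects weak equivalences (section-wise ones on the right), and which has an inverse up to natural weak equivalences.
\end{PROP}

\begin{proof}
The first claim holds by definition. By Yoneda's Lemma $R$ is fully faithful, and its essential image consists of the simplicial presheaves which are degree-wise coproducts of representables. In $\SET^{\cC^{\op}}$ the representables satisfy (P1) and (P2), with covers $\coprod_{P \to M} P \to M$ which are functorial in $M$. With these covers the construction of Proposition~\ref{PROPFACT}, 1.\@ is functorial. Applied to $\emptyset \to F$, it gives a natural weak equivalence $QF \to F$ with $QF$ in the essential image of $R$. Writing $Q \cong RQ'$, we obtain natural weak equivalences $RQ' \to \id$ and, by full faithfulness, $Q'R \to \id$.
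\end{proof}

\end{document}
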